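# A short proof of the stochastic expansion for regression with generated covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mammen, Rothe and Schienle (2012) expand a local linear estimator with estimated covariates around its oracle counterpart. We give a short, self-contained proof that consists of one lemma on kernel moments, the mean value theorem and one identity. Their theorem needs correcting: its second adjustment term is a linearization that can fail at the stated rate, and one entropy exponent must be replaced by its positive part. We show this by counterexamples. We then prove the expansion with the unlinearized term, at the stated rate and without their continuity assumption. If the generated index is sufficient for the conditional mean, this is their expansion.

## 1. Introduction

Propensity scores, control variables and fitted residuals are often estimated first and then used as covariates in a nonparametric regression. The standard description of such two-step estimators is Theorem 1 of Mammen, Rothe and Schienle (2012), henceforth MRS. It expresses the difference between the feasible and the oracle local linear estimator through two adjustment terms. The proof in MRS splits each estimator into five auxiliary fits and compares them by means of four lemmas and a further uniform convergence result.

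In this paper, we do not split the estimators. A local linear fit is a fixed smooth function of a vector of kernel moments. One lemma shows that the sampling error of this vector barely changes when the covariate is perturbed. The mean value theorem transfers this to the fit. What remains is a comparison of two population fits, which takes one identity. No truncation, symmetrization or outside empirical process result is used.

The theorem of MRS is false as printed, so we prove a corrected statement. There are three changes.

1. The second adjustment term is kept in the exact form from which MRS derive it, because their final linearization is not accurate to the stated order.
2. The entropy exponent in the rate is replaced by its positive part.
3. The uniform invertibility of the population design matrix, which MRS use tacitly, is made explicit.

We show by examples that each change is needed. Otherwise the estimator, the first adjustment term, the uniformity and the three rate exponents are those of MRS. Their Assumption 4 can be dropped. The printed expansion is recovered when the index is sufficient for the conditional mean, and more generally under a strengthened Assumption 4.

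The individual tools are classical. Our lemma uses dyadic chaining [Dudley (1967), van de Geer (2000)] with a localized exponential bound, and streamlines Lemma 1 of MRS. Centering at a population quantity evaluated at the estimated function is the usual stochastic equicontinuity device; see Andrews (1994) and, for generated regressors, Escanciano, Jacho-Chávez and Lewbel (2014). Breidt and Opsomer (2000) linearize local polynomial fits in their moments, and the reproduction of affine functions is standard [Fan and Gijbels (1996)]. Our contribution is to arrange these tools so that a single lemma suffices, and to correct the statement.

Among later papers, Mammen, Rothe and Schienle (2016) treat semiparametric problems. Lee (2018) builds on the equicontinuity argument of MRS to study partial means, and her remainder contains the quadratic term that appears in our Corollary 1(b). Wu et al. (2026) give a brief informal derivation for a scalar covariate estimated on an independent sample. The condition in our Corollary 1(a) is taken from their paper, and their influence function contains the product-rule term that we restore in Corollary 1(b).

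Section 2 fixes the model, and Section 3 introduces three examples. Section 4 states the expansion. Section 5 uses the examples to refute the printed version, and Section 6 concludes. The proofs are in the Appendix.

## 2. Regression on generated covariates

The model is
$$
Y=m_0(R)+\varepsilon,\qquad R=r_0(S)\in\mathbb R^d,\qquad \mathbb E(\varepsilon\mid R)=0 .
$$
Put $\rho(S)=\mathbb E(\varepsilon\mid S)$, so that $\mathbb E(\rho(S)\mid R)=0$. The index $R$ is sufficient for the conditional mean if $\rho\equiv0$. An estimator $\hat r$ of $r_0$ is given, and it may depend on the sample in any way.

For a univariate kernel $\mathcal K$ and bandwidths $h=(h_1,\dots,h_d)$, write
$$
K(t)=\prod_{j=1}^d\mathcal K(t_j),\qquad H=\prod_{j=1}^d h_j,\qquad K_h(v)=H^{-1}K(v/h),
$$
where division by $h$ is componentwise. For a function $r$, let $\hat m(x,r)$ be the intercept $a$ of the minimizer of
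$$
\sum_{i=1}^n\big(Y_i-a-\beta^\top(r(S_i)-x)\big)^2K_h(r(S_i)-x).
$$
The feasible estimator is $\hat m_{LL}(x)=\hat m(x,\hat r)$, and the oracle estimator is $\tilde m_{LL}(x)=\hat m(x,r_0)$. We also need
$$
w(x,r)=\begin{pmatrix}1\\ (r(S)-x)/h\end{pmatrix},\qquad 
N_h(x,r)=\mathbb E\big[K_h(r(S)-x)\,w(x,r)w(x,r)^\top\big],
$$
and $N_h(x)=N_h(x,r_0)$. Expectations are always taken for fixed $r$, and $\hat r$ is substituted afterwards.

## 3. Motivating examples

Three simple designs will show which form the expansion can take. In each, $d=1$, $R$ has support $[0,1]$, $m_0\equiv0$ and $h=n^{-\eta}$. The first step $\hat r$ is nonrandom, with $\|\hat r-r_0\|_\infty=D=n^{-\delta}/\log n$.

### 3.1. A sloping design density

Let $S=(R,V)$ and $Y=V$, where $V$ is a symmetric random sign independent of $R$. Thus $\rho(S)=V$. Let $R$ have density $1/2+y$, and put $\hat r(S)=R+DV\varphi(R)$. Here $\varphi$ is smooth, takes values in $[0,1]$, has compact support in $(0,1)$ and equals one on $[1/4,3/4]$.

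### 3.2. A measure-preserving first step

Take $S$ and $Y$ as before, with $R$ uniform. Starting from $1/2$, place as many consecutive blocks of length $2D$ in $[1/2,3/4]$ as will fit. Let $\pi$ exchange the two halves of each block by translation and fix all other points. Put $\hat r(S)=\pi(R)$ if $V=1$, and $\hat r(S)=R$ otherwise.

### 3.3. A constant shift

Let $S=R$ be uniform, let $Y$ be standard normal and independent of $R$, and put $\hat r(S)=R+D$.

## 4. Asymptotic properties

For a vector $a$, we write $a_{\min}$ for its least entry and $a_+$ for the sum of its entries. The first unit vector is $e_1$.

### 4.1. Assumptions

The following four conditions are those of MRS.

**Assumption 1 (Regularity).**

(i) The pairs $(Y_i,S_i)$ are i.i.d. copies of $(Y,S)$.

(ii) $R$ has compact support $I_R$, on which its density is $C^2$ and bounded away from zero.

(iii) $m_0$ is $C^2$ on $I_R$, that is, on an open set containing $I_R$.

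(iv) $\mathbb E(e^{l|\varepsilon|}\mid S)$ is almost surely bounded by a constant for some $l>0$.

(v) $\mathcal K$ is a symmetric $C^2$ density that vanishes outside $[-1,1]$.

(vi) $h_j\asymp n^{-\eta_j}$, with $\eta_j>0$ and $\eta_+<1$.

**Assumption 2 (Accuracy).** For each $j$, $\|\hat r_j-r_{0,j}\|_\infty=o_P(n^{-\delta_j})$ with $\delta_j>\eta_j$.

**Assumption 3 (Complexity).** For each $j$ there are classes $\mathcal M_{n,j}$ that contain $\hat r_j$ with probability tending to one, and functions $r_{n,j}$ with $\|r_{n,j}-r_{0,j}\|_\infty=o(n^{-\delta_j})$. For every $\lambda\le n^{-\delta_j}$, the set
$$
\overline{\mathcal M}_{n,j}=\{f\in\mathcal M_{n,j}:\|f-r_{n,j}\|_\infty\le n^{-\delta_j}\}
$$
has a cover by at most $C_M\exp(\lambda^{-\alpha_j}n^{\xi_j})$ sup-norm balls of radius $\lambda$. Here $0<\alpha_j\le2$ and $\xi_j\in\mathbb R$.

We put $\mathcal M_n=\prod_j\mathcal M_{n,j}$ and $\gamma=\max_j(\delta_j\alpha_j+\xi_j)$.

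**Assumption 4 (Continuity).** For $r\in\mathcal M_n$, the function $\tau(y,r)=\mathbb E(\rho(S)\mid r(S)=y)$ has two uniformly bounded derivatives in $y$. Moreover, $|\tau(y,r)-\tau(y,r')|\le C\|r-r'\|_\infty$ for $r,r'\in\mathcal M_n$.

Our main theorem does not use Assumption 4. It holds uniformly over any sets $I_n\subseteq I_R$ such that, for some $c>0$ and all large $n$,
$$
\inf_{x\in I_n}\lambda_{\min}\big(N_h(x)\big)\ge c. \tag{4.1}
$$
This is true whenever $\int K(t)\mathbf 1\{x+ht\in I_R\}\,dt$ is bounded away from zero on $I_n$. Indeed, the slab $\{t:|(1,t^\top)a|\le s\}$ has $K$-measure $O(s)$, uniformly over unit vectors $a$. Hence $I_n=I_R$ is allowed if $I_R$ is a rectangle, and the points whose kernel window lies inside $I_R$ are allowed for every support.

Some such condition is unavoidable. At the tip of the support $\{0\le y_2\le e^{-1/y_1},\ 0\le y_1\le1\}$, the kernel window is empty with probability tending to one, and the oracle estimator is undefined.

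### 4.2. The stochastic expansion

The adjustment terms of MRS are[^1]
$$
\begin{aligned}
\Delta(x,r)&=\mathbb E\big[e_1^\top N_h(x)^{-1}w(x,r)\,K_h(R-x)\,(r(S)-R)\big],\\
\Gamma(x,r)&=\mathbb E\big[e_1^\top N_h(x)^{-1}w(x,r)\,\nabla K_h(R-x)^\top(r(S)-R)\,\rho(S)\big].
\end{aligned}
$$
Under Assumptions 1–4, their theorem asserts that
$$
\sup_{x\in I_n}\big|\hat m_{LL}(x)-\tilde m_{LL}(x)+m_0'(x)^\top\Delta(x,\hat r)-\Gamma(x,\hat r)\big|=O_P(n^{-\kappa}) \tag{4.2}
$$
with $I_n=I_R$. Their $\kappa$ is the one in Theorem 1 below, with $\gamma$ in place of $\max\{\gamma,0\}$ and strict inequalities throughout.

[^1]: MRS write $N_h(x)$ with $r$ in their Section 4.2 and with $r_0$ in their Appendix. We follow the Appendix. Our proofs and counterexamples apply to either reading of $\Delta$ and $\Gamma$.

The term $\Gamma$ is meant to approximate the population local linear regression of $\rho(S)$ on $r(S)$, namely
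$$
\Gamma^*(x,r)=\mathbb E\big[e_1^\top N_h(x,r)^{-1}w(x,r)\,K_h(r(S)-x)\,\rho(S)\big].
$$

**Theorem 1.** *Under Assumptions 1–3 and (4.1),*
$$
\sup_{x\in I_n}\big|\hat m_{LL}(x)-\tilde m_{LL}(x)+m_0'(x)^\top\Delta(x,\hat r)-\Gamma^*(x,\hat r)\big|=O_P(n^{-\kappa}),
$$
*where $\kappa=\min\{\kappa_1,\kappa_2,\kappa_3\}$ and*
$$
\begin{aligned}
\kappa_1&<\tfrac12(1-\eta_+)+(\delta-\eta)_{\min}-\tfrac12\max\{\gamma,0\},\\
\kappa_2&\le2\eta_{\min}+(\delta-\eta)_{\min},\\
\kappa_3&\le\delta_{\min}+(\delta-\eta)_{\min}.
\end{aligned}
$$

For this $\kappa$, the printed expansion (4.2) therefore holds if and only if $\sup_{x\in I_n}|\Gamma^*(x,\hat r)-\Gamma(x,\hat r)|=O_P(n^{-\kappa})$. The next result compares the two terms. It involves
$$
\Lambda(x,r)=\mathbb E\big[e_1^\top N_h(x)^{-1}\{w(x,r)-w(x,r_0)\}\,K_h(R-x)\,\rho(S)\big],
$$
which arises from differentiating the factor $w$ in the product $wK_h$.

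**Corollary 1.** *Let the conditions and $\kappa$ be as in Theorem 1.*

(a) *Expansion (4.2) holds if $\rho\equiv0$. More generally, it holds if $|\mathbb E(\rho(S)\mid R,r(S))|\le C\|r-r_0\|_\infty$ almost surely for all $r\in\mathcal M_n$.*

(b) *Without further conditions, (4.2) holds with $\Gamma+\Lambda$ in place of $\Gamma$ and $\min\{\kappa,2(\delta-\eta)_{\min}\}$ in place of $\kappa$.*

(c) *If Assumption 4 holds and $r_0\in\mathcal M_n$, then Theorem 1 remains true when $N_h(x,r)$ is replaced by $N_h(x)$ in $\Gamma^*$.*

**Remark 1.** The term in part (c) is the one called $G(x)$ in the proof of MRS. Part (c) is thus what their argument aims at before it linearizes $G$. That linearization omits $\Lambda$ and understates the quadratic Taylor remainder.

## 5. Examples revisited

In each example of Section 3, take $\mathcal M_n=\{r_0,\hat r\}$. Assumption 3 then holds with $C_M=2$ for all $\alpha$ and $\xi$, so $\gamma$ can be chosen freely.

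**Proposition 1.** *The three examples satisfy Assumptions 1–4 and (4.1) with $I_n=[0,1]$, under the following choices of parameters.*

(a) *In Example 3.1, let $(\eta,\delta,\gamma)=(1/5,1/4,0)$. Then $\Gamma(1/2,\hat r)=0$ for large $n$, but*
$$
\hat m_{LL}(1/2)-\tilde m_{LL}(1/2)=-D\,(1+o_P(1)).
$$

(b) *In Example 3.2, use the same parameters. Let $x=1/2-ht_0$, where $\mathcal K'(t_0)\ne0$. Then $\hat m_{LL}(x)-\tilde m_{LL}(x)=O_P(n^{-\kappa})$ for all $\kappa<3/10$, and $\Lambda(x,\hat r)=0$ for large $n$, but*
$$
\Gamma(x,\hat r)=(D/h)^2\big(\mathcal K'(t_0)/4+o(1)\big).
$$

(c) *In Example 3.3, let $(\eta,\delta,\gamma)=(1/2,3/5,-1)$. Then $m_0'\Delta=\Gamma=0$, but*
$$
\sqrt{nh}\,(h/D)\big(\hat m_{LL}(1/2)-\tilde m_{LL}(1/2)\big)\xrightarrow{d}N\Big(0,\int\mathcal K'(t)^2dt\Big).
$$

In (a) and (b), the printed theorem claims (4.2) for every $\kappa<3/10$. The actual remainders have orders $n^{-1/4}/\log n$ and $n^{-1/10}/\log^2n$, respectively. Part (b) also shows that adding $\Lambda$ does not restore the printed rate, and that the exponent $2(\delta-\eta)_{\min}$ in Corollary 1(b) cannot be increased in general.

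In (c), every $\kappa<7/10$ is claimed, whereas the remainder has order $n^{-7/20}/\log n$. The positive part of $\gamma$ is therefore needed.

## 6. Conclusions

The effect of a generated covariate on a local linear estimator equals its effect on the population fit, up to an error controlled by a single chaining bound. This gives the expansion of MRS at their rate, provided the second adjustment term is left unlinearized and the entropy exponent is nonnegative. Linearizing that term generally costs an additional quadratic remainder.

## Appendix: Proofs

Throughout, $n$ is large, and $C$ is a constant that does not depend on $n$, $x$ or $r$. We write $|\cdot|$ for the largest absolute entry of a vector or matrix, and $\mathbb P_n$ for the sample average. Put $|v|_h=|v/h|$ and $\|r\|_h=\sup_s|r(s)|_h$.

### A.1. Proof of Theorem 1

Define
$$
u=2\max_j\frac{n^{-\delta_j}}{h_j},\qquad b_0=\Big(\frac{\log n}{nH}\Big)^{1/2},\qquad b=\min\Big\{1,\Big(\frac{n^\gamma+\log n}{nH}\Big)^{1/2}\Big\}.
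$$
Then $u\asymp n^{-(\delta-\eta)_{\min}}$, $u\le1/2$ and $b_0\le b$. Let $\mathcal R=\{r_0\}\cup\prod_j\overline{\mathcal M}_{n,j}$. By Assumptions 2 and 3, $\hat r\in\mathcal R$ with probability tending to one. Every $r\in\mathcal R$ satisfies $\|r-r_0\|_h\le u$ and $\|r-r_0\|_\infty\le2n^{-\delta_{\min}}$. It suffices to bound the remainder uniformly over $x\in I_n$ and $r\in\mathcal R$.

With $t=(r(S)-x)/h$ and $w=w(x,r)$, put
$$
\psi(x,r)=K(t)\,(ww^\top,\ wY),\qquad \hat\mu=H^{-1}\mathbb P_n\psi,\qquad \mu=H^{-1}\mathbb E\psi,\qquad Z=\hat\mu-\mu .
$$
For $\Phi(M,v)=e_1^\top M^{-1}v$, the normal equations give $\hat m(x,r)=\Phi(\hat\mu(x,r))$. The population fit is $m_h(x,r)=\Phi(\mu(x,r))$.

Let $W_z=(1+|Y|)\mathbf 1\{|R-z|_h\le2\}$. Each entry of $\psi$ is a Lipschitz function of $t$ that vanishes outside $[-1,1]^d$, possibly multiplied by $Y$. Hence, for $r,r'\in\mathcal R$ and $|x-z|_h\le1/2$,
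$$
|\psi(z,r)|\le CW_z,\qquad |\psi(x,r)-\psi(z,r')|\le C\big(|x-z|_h+\|r-r'\|_h\big)W_z. \tag{A.1}
$$
Since $m_0(R)$ and the density of $R$ are bounded, Assumption 1(iv) gives
$$
\mathbb EW_z+\mathbb E\big[W_z^2e^{lW_z/2}\big]\le CH. \tag{A.2}
$$
In particular, $|\mu(x,r)|\le C$ and $|\mu(x,r)-\mu(x,r_0)|\le Cu$.

*Step 1: from sample fits to population fits.* By Lemma 1 below, with probability tending to one,
$$
|Z(x,r_0)|\le Cb_0,\qquad |Z(x,r)-Z(x,r_0)|\le Cub\log n\qquad\text{for all }x\in I_R,\ r\in\mathcal R. \tag{A.3}
$$
Both bounds tend to zero. By (4.1), all $\mu(x,r)$ and $\hat\mu(x,r)$ with $x\in I_n$ then lie in a fixed compact convex set of pairs $(M,v)$ with $M$ symmetric and $\lambda_{\min}(M)\ge c/2$. On this set, $\Phi$ has bounded first and second derivatives.

Write $\mu,Z$ for the values at $(x,r)$, and $\mu_0,Z_0$ for those at $(x,r_0)$. Then
$$
\begin{aligned}
&\big|\{\hat m(x,r)-m_h(x,r)\}-\{\hat m(x,r_0)-m_h(x,r_0)\}\big|\\
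&\quad=\Big|\int_0^1\big\{\nabla\Phi(\mu+sZ)\cdot Z-\nabla\Phi(\mu_0+sZ_0)\cdot Z_0\big\}\,ds\Big|\\
&\quad\le C|Z-Z_0|+C\big(|\mu-\mu_0|+|Z-Z_0|\big)|Z_0|\ \le\ Cub\log n .
\end{aligned}\tag{A.4}
$$

*Step 2: comparing the population fits.* Define the weights
$$
L=e_1^\top N_h(x,r)^{-1}w(x,r)K_h(r(S)-x),\qquad \bar L=e_1^\top N_h(x)^{-1}w(x,r)K_h(R-x),
$$
and let $L_0$ be $L$ with $r=r_0$. Thus $m_h(x,r)=\mathbb E[LY]$, $\Gamma^*(x,r)=\mathbb E[L\varepsilon]$ and $\Delta(x,r)=\mathbb E[\bar L(r(S)-R)]$.

All three weights vanish outside the event $\{|R-x|_h\le2\}$, which has probability at most $CH$. On this event, each of $N_h(x,r)^{-1}$, $w(x,r)$ and $K(t)$ is bounded and changes by at most $Cu$ when $r$ is replaced by $r_0$. Therefore
$$
\mathbb E|L-L_0|+\mathbb E|L-\bar L|\le Cu. \tag{A.5}
$$
On the same event, $q=m_0(R)-m_0(x)-m_0'(x)^\top(R-x)$ satisfies $|q|\le Cn^{-2\eta_{\min}}$.

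By construction $\mathbb E[Lw(x,r)^\top]=e_1^\top$, that is, $\mathbb EL=1$ and $\mathbb E[L(r(S)-x)]=0$. Inserting $Y=m_0(x)+m_0'(x)^\top(R-x)+q+\varepsilon$ gives
$$
m_h(x,r)=m_0(x)-m_0'(x)^\top\mathbb E[L(r(S)-R)]+\mathbb E[Lq]+\Gamma^*(x,r).
$$
Subtract the case $r=r_0$, in which $\Gamma^*$ vanishes because $\mathbb E(\varepsilon\mid R)=0$. This yields the identity
$$
\begin{aligned}
&m_h(x,r)-m_h(x,r_0)+m_0'(x)^\top\Delta(x,r)-\Gamma^*(x,r)\\
&\qquad=\mathbb E[(L-L_0)q]+m_0'(x)^\top\mathbb E[(\bar L-L)(r(S)-R)].
\end{aligned}\tag{A.6}
$$
By (A.4)–(A.6), the remainder in Theorem 1 is, with probability tending to one, at most
$$
Cu\big(b\log n+n^{-2\eta_{\min}}+n^{-\delta_{\min}}\big).
$$
These three terms are $O(n^{-\kappa_1})$, $O(n^{-\kappa_2})$ and $O(n^{-\kappa_3})$, respectively. ∎

**Lemma 1.** *Under Assumptions 1–3, the bounds (A.3) hold with probability tending to one.*

*Proof.* Let $g$ be a real function of $(Y,S)$ with $|g|\le W_z$. From $e^y\le1+y+y^2e^{|y|}$ and (A.2), we get $\mathbb Ee^{\lambda g}\le\exp(\lambda\mathbb Eg+C\lambda^2H)$ for $|\lambda|\le l/2$. Markov's inequality with $\lambda=\pm l\sigma/2$ then gives, for $0<\sigma\le1$ and $T>0$,
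$$
\Pr\big(|\mathbb P_ng-\mathbb Eg|>T\sigma H\big)\le2\exp\big(-(lT/2-C)\,nH\sigma^2\big). \tag{A.7}
$$

Choose $\mathcal X\subseteq I_R$ with at most $n^C$ points, such that every point of $I_R$ is within $|\cdot|_h$-distance $ub_0$ of $\mathcal X$. Put $\mathcal R_0=\{r_0\}$. For $k\ge1$, apply Assumption 3 with radii $2^{-k}n^{-\delta_j}$, and move the centers into the classes, which at most doubles the radii. As $\alpha_j\le2$, this gives a $2^{-k}u$-net $\mathcal R_k\subseteq\mathcal R$ for $\|\cdot\|_h$ with $\log\#\mathcal R_k\le C+d\,4^kn^\gamma$.

Let $J\ge0$ be the largest integer with $2^Jb\le1$, so that $J\le C\log n$ and $2^{-J}\le2b$. Define finite families $\mathcal G_k$ and levels $\sigma_k\le1$ as follows.

- $\mathcal G_0$ consists of $W_z$ and the entries of $\psi(z,r_0)$, for $z\in\mathcal X$. Put $\sigma_0=b_0$.
- For $1\le k\le J$, $\mathcal G_k$ consists of the entries of $2^ku^{-1}\{\psi(z,r)-\psi(z,r')\}$, where $z\in\mathcal X$, $r\in\mathcal R_k$, $r'\in\mathcal R_{k-1}$ and $\|r-r'\|_h\le3\cdot2^{-k}u$. Put $\sigma_k=2^kb$.

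By (A.1), each of these functions is bounded by $CW_z$. We have $nH\sigma_0^2=\log n$. If $J\ge1$, then $b<1$, so $nH\sigma_k^2=4^k(n^\gamma+\log n)$ for $1\le k\le J$. In all cases, $\log\#\mathcal G_k\le CnH\sigma_k^2$ and $nH\sigma_k^2\ge\log n$. Hence (A.7) with a large constant $T$ and a union bound show that, with probability at least $1-2(J+1)/n$,
$$
|\mathbb P_ng-\mathbb Eg|\le C\sigma_kH\qquad\text{for all }g\in\mathcal G_k,\ 0\le k\le J. \tag{A.8}
$$

Assume (A.8), and fix $x\in I_R$ and $r\in\mathcal R$. Pick $z\in\mathcal X$ within $ub_0$ of $x$, and $r^{(k)}\in\mathcal R_k$ within $2^{-k}u$ of $r$; thus $r^{(0)}=r_0$. By (A.2) and (A.8), $\mathbb P_nW_z+\mathbb EW_z\le CH$. So (A.1) gives
$$
|Z(x,r_0)-Z(z,r_0)|\le Cub_0,\qquad |Z(x,r)-Z(z,r^{(J)})|\le Cu(b_0+2^{-J})\le Cub .
$$
Directly from (A.8),
$$
|Z(z,r_0)|\le Cb_0,\qquad |Z(z,r^{(k)})-Z(z,r^{(k-1)})|\le C2^{-k}u\sigma_k=Cub\quad(1\le k\le J).
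$$
The two bounds on the left give $|Z(x,r_0)|\le Cb_0$. Summing along the chain from $(x,r_0)$ through $(z,r^{(0)}),\dots,(z,r^{(J)})$ to $(x,r)$ gives $|Z(x,r)-Z(x,r_0)|\le C(J+2)ub$. ∎

### A.2. Proof of Corollary 1

Let $x\in I_n$ and $r\in\mathcal R$.

(a) We have $\Gamma^*=\mathbb E[(L-L_0)\rho(S)]$. In this expression and in the definition of $\Gamma$, the factor multiplying $\rho(S)$ is a function of $(R,r(S))$ with $L^1$-norm at most $Cu$. Conditioning on $(R,r(S))$ gives $|\Gamma^*|+|\Gamma|\le Cun^{-\delta_{\min}}$.

(b) Let $F(t)=K(t)(1,t^\top)^\top$, and now put $t=(R-x)/h$ and $v=(r(S)-R)/h$. Since $F$ is $C^2$ with compact support and $|v|\le u$,
$$
F(t+v)-F(t)=w(x,r)\,\nabla K(t)^\top v+K(t)\{w(x,r)-w(x,r_0)\}+O(u^2)\mathbf 1\{|t|\le2\}.
$$
Multiply by $\rho(S)/H$ and take expectations. The function $\rho$ is bounded by Assumption 1(iv), and $\mathbb E[F(t)\rho(S)]=0$. Thus $\Psi=H^{-1}\mathbb E[F(t+v)\rho(S)]$ satisfies $|\Psi|\le Cu$ and $e_1^\top N_h(x)^{-1}\Psi=\Gamma+\Lambda+O(u^2)$. Also,
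$$
|\Gamma^*-e_1^\top N_h(x)^{-1}\Psi|=\big|e_1^\top\{N_h(x,r)^{-1}-N_h(x)^{-1}\}\Psi\big|\le Cu|\Psi|. \tag{A.9}
$$
Hence $|\Gamma^*-\Gamma-\Lambda|\le Cu^2$.

(c) Since $\tau(\cdot,r_0)=0$, Assumption 4 gives $|\tau(\cdot,r)|\le Cn^{-\delta_{\min}}$. Conditioning on $r(S)$ yields $|\Psi|\le Cn^{-\delta_{\min}}$, and (A.9) completes the proof. ∎

### A.3. Proof of Proposition 1

Assumptions 1–3 and (4.1) are immediate, and Assumption 4 is checked in each case. Put $\nu=\int t^2\mathcal K(t)\,dt$.

(a) The maps $y\mapsto y\pm D\varphi(y)$ are diffeomorphisms of $[0,1]$ within $O(D)$ of the identity in $C^3$. The densities $f_\pm$ of $\hat r(S)$ given $V=\pm1$ are therefore within $O(D)$ of $1/2+y$ in $C^2$. So $\tau(\cdot,\hat r)=(f_+-f_-)/(f_++f_-)$ is $O(D)$ in $C^2$, and Assumption 4 holds.

Near $x=1/2$ we have $f_\pm(y)=1/2+y\mp D$. Consequently,
$$
N_h(x,\hat r)=N_h(x)=\begin{pmatrix}1&h\nu\\ h\nu&\nu\end{pmatrix},\qquad e_1^\top N_h(x)^{-1}=\frac{(1,\,-h)}{1-h^2\nu},\qquad \Psi=\begin{pmatrix}-D\\0\end{pmatrix}.
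$$
Thus $\Gamma^*(x,\hat r)=-D/(1-h^2\nu)$. In $\Gamma(x,\hat r)$, the vector to which $e_1^\top N_h(x)^{-1}$ is applied is
$$
\frac Dh\int\binom1t\mathcal K'(t)(1+ht)\,dt=-D\binom{1}{1/h},
$$
so $\Gamma(x,\hat r)=0$. Theorem 1 with $1/4<\kappa<3/10$ gives the claim.

(b) As $\pi$ preserves Lebesgue measure, $\hat r(S)$ is uniform and independent of $V$. Hence $\tau\equiv0$, Assumption 4 holds and $\Gamma^*\equiv0$. Theorem 1 gives the bound on $\hat m_{LL}-\tilde m_{LL}$.

At the chosen point, $N_h(x,\hat r)=N_h(x)=\operatorname{diag}(1,\nu)$. Therefore $\Lambda(x,\hat r)=0$ and
$$
\Gamma(x,\hat r)=\frac12\int K_h'(y-x)\,(\pi(y)-y)\,dy .
$$
The block with midpoint $a$ contributes
$$
\frac D2\big\{2K_h(a-x)-K_h(a-D-x)-K_h(a+D-x)\big\}=-\frac{D^3}{2h^3}\,\mathcal K''\Big(\frac{a'-x}h\Big)
$$
for some $a'$ in that block. The total is $-(D/h)^2/4$ times a Riemann sum, of mesh $2D/h\to0$, for $\int_{t_0}^\infty\mathcal K''(t)\,dt=-\mathcal K'(t_0)$.

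(c) Here $\rho\equiv0$, so Assumption 4 is trivial. Put $x=1/2$, $v=D/h$ and $t_i=(R_i-x)/h$. Let $\hat a^\top$ and $\tilde a^\top$ be the first rows of the inverses of the matrix parts of $\hat\mu(x,\hat r)$ and $\hat\mu(x,r_0)$. With $F$ as in Section A.2,
$$
\hat m_{LL}(x)-\tilde m_{LL}(x)=\frac1{nh}\sum_{i=1}^nc_iY_i,\qquad c_i=\hat a^\top F(t_i+v)-\tilde a^\top F(t_i).
$$
Both population matrices equal $\operatorname{diag}(1,\nu)$. Lemma 1 thus gives $\tilde a=e_1+o_P(1)$ and $\hat a-\tilde a=O_P(ub\log n)=o_P(v)$.

It follows that $c_i=v\{\mathcal K'(t_i)+o_P(1)\}$ uniformly in $i$, and $c_i=0$ if $|t_i|>2$. Given $R_1,\dots,R_n$, the difference of the estimators is centered normal. By the law of large numbers, its conditional variance is
$$
\frac1{(nh)^2}\sum_{i=1}^nc_i^2=\frac{v^2}{nh}\Big(\int\mathcal K'(t)^2dt+o_P(1)\Big).
$$
This proves the claim. ∎
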